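\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\con}{\operatorname{const.}}
\newcommand{\bb}{\mathscr{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bit}[1]{\textbf{\textit{#1}}}

\begin{document}

\title{On the shape and rigidity of Margulis cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Erlandsson and Zakeri on the Margulis region of an irrational screw translation of hyperbolic $4$-space. The square root upper bound for the boundary function follows from the area of a flat torus. The lower bound for Diophantine angles follows, with the optimal exponent, from a single inequality in a right triangle. Neither argument uses continued fractions or any theorem on rational approximation. We then derive bi-Lipschitz rigidity of the cusps from the invariance of the rotation number, and correct a sign in its statement.
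\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a torsion-free discrete group of orientation-preserving isometries of $\HH^4$ with a parabolic fixed point at $\infty$, and fix $\ve>0$ below the Margulis constant. The \bit{Margulis region} is the set of points displaced less than $\ve$ by a non-trivial element of the stabilizer $\Gamma_\infty$. It substitutes for the precisely invariant horoballs of dimensions $2$ and $3$, which by the work of Apanasov \cite{A} and Ohtake \cite{O} may be unavailable here. The case of interest is when $\Gamma_\infty$ is generated by an \bit{irrational screw translation}, written in cylindrical coordinates on the upper half-space as
$$
g_\alpha:(r,\theta,z,t)\mapsto(r,\theta+\alpha,z+1,t),
$$
with $\theta,\alpha\in\RR/\ZZ$ and $\alpha$ irrational. Susskind \cite{S} identified the region as $T_\alpha=\{t>\bb_\alpha(r)\}$, for the \bit{boundary function}
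$$
\bb_\alpha(r)=c\,\min_{j\geq1}\sqrt{4r^2\sin^2(\pi j\alpha)+j^2},
\qquad c=\frac1{2\sinh(\ve/2)}.
$$

Erlandsson \cite{E} showed that $\bb_\alpha(r)$ is comparable to $\sqrt r$ for angles of bounded type. The main theorem of Erlandsson and Zakeri \cite[Theorem A]{EZ} states that, for large $r$, one has $\bb_\alpha(r)\leq\con\sqrt r$ with a constant independent of $\alpha$, and $\bb_\alpha(r)\geq\con\,r^{1/(2\nu-2)}$ for Diophantine angles of exponent $\nu$. Their proof determines which continued fraction denominators of $\alpha$ realize the minimum, and estimates case by case the radii at which one gives way to the next. In \S\ref{sec:aa} we prove a stronger statement without finding out which $j$ realizes the minimum:

\begin{thmA}
Let $\alpha\in\RR/\ZZ$ be irrational. Then
$$
\bb_\alpha(r)\leq c\sqrt{8r}\qquad\text{for all } r\geq1.
$$
Moreover, $\alpha$ is Diophantine of exponent $\nu\geq2$ if and only if
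$$
\bb_\alpha(r)\geq\con\,r^{1/\nu}\qquad\text{for large } r,
$$
with a positive constant that may depend on $\alpha$ and $\nu$.
\end{thmA}

\noindent
Since $\nu\leq2\nu-2$, this contains \cite[Theorem A]{EZ}. For $\nu=2$ it also contains the characterization of bounded type in \cite[Theorem 4.7]{EZ}.

The closest earlier argument we know comes from another subject. In \cite[\S1.1]{M}, Minerbe studies the injectivity radius of the flat manifold $\RR^3/\langle g_\alpha\rangle$, which equals $\bb_\alpha/(2c)$. He gets a square root upper bound from Dirichlet's pigeonhole argument, and lower bounds with every exponent below $1/2$ for algebraic $\alpha$ from Roth's theorem. His reasoning applies to any Diophantine angle, so it already gives a short route to both bounds, including the exponent $1/\nu$. Our lower bound condenses his argument to one line. Our upper bound replaces the choice of a scale and of a rational approximation by a comparison of two areas, an idea that goes back to Minkowski, and it more than halves his constant. The saving over \cite{M} is naturally much smaller than the saving over \cite{EZ}. Parker \cite{P} has also improved the bounds of \cite{EZ} and extended them to complex hyperbolic space. We have not compared our estimates with his in detail, and claim no priority for the constants.

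In \S\ref{sec:geo} we turn to the second theorem of \cite{EZ}, which concerns the \bit{Margulis cusps} $C_\alpha=T_\alpha/\langle g_\alpha\rangle$:

\begin{thmB}
Let $\alpha,\beta$ be irrational and $f:C_\alpha\hookrightarrow C_\beta$ be a bi-Lipschitz embedding. Then $\beta=\alpha$ if $f$ preserves orientation, and $\beta=-\alpha$ if $f$ reverses it.
\end{thmB}

\noindent
In \cite[Theorem B]{EZ} the conclusion is $\alpha=\beta$, with no mention of orientation. That statement has to be restricted to orientation-preserving maps, since the reflection $\theta\mapsto-\theta$ induces an isometry $C_\alpha\to C_{-\alpha}$. (The arithmetical Lemma 5.5 of \cite{EZ} fails for such a pair.) The proof there follows specially selected iterates along hypersurfaces of constant displacement. We use instead the fact that a screw translation seen from far away is a rotation. A rescaling argument, of the kind familiar from proofs of Mostow rigidity, then reduces the theorem to Poincar\'e's invariance of the rotation number.

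The Appendix, on which nothing else depends, finds the best constant in the upper bound of Theorem A.

\section{Preliminaries}\label{sec:p}

\subsection*{Screw translations}
Put $w=re^{2\pi i\theta}$, so that $\HH^4=\{(w,z,t)\in\CC\times\RR\times\RR: t>0\}$. We write $\rho$ for the hyperbolic distance and $B(x,R)$ for open hyperbolic balls. The dilations $x\mapsto nx$ and the maps
$$
S_{a,s}:(w,z,t)\mapsto(e^{2\pi ia}w,z+s,t)
$$
are orientation-preserving isometries, and $g_\alpha=S_{\alpha,1}$. The iterate $g_\alpha^j$ moves a point with $|w|=r$ through the Euclidean distance
$$
d_{\alpha,j}(r)=\sqrt{(s_jr)^2+j^2},\qquad\text{where } s_j=2|\sin(\pi j\alpha)|.
$$
If this point $x$ has height $t$, the distance formula of the upper half-space gives
\begin{equation}\label{dist}
2\sinh\frac{\rho(g_\alpha^j(x),x)}2=\frac{d_{\alpha,j}(r)}t.
\end{equation}
Susskind's description of $T_\alpha$, with $\bb_\alpha=c\min_{j\geq1}d_{\alpha,j}$, follows at once.

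\subsection*{Diophantine angles}
Let $\|\cdot\|$ be the distance to the nearest integer. An irrational $\alpha$ is \bit{Diophantine of exponent} $\nu\geq2$ if $\inf_{j\geq1}j^{\nu-1}\|j\alpha\|>0$, and of \bit{bounded type} if this holds with $\nu=2$. As $4\|j\alpha\|\leq s_j\leq2\pi\|j\alpha\|$, the condition is equivalent to
\begin{equation}\label{dio}
\kappa:=\inf_{j\geq1}j^{\nu-1}s_j>0.
\end{equation}

\section{Growth of the boundary function}\label{sec:aa}

Fix $\alpha$, and write $d_j=d_{\alpha,j}(r)$ and $b=b(r)=\min_{j\geq1}d_j$, so that $\bb_\alpha=cb$.

\begin{proof}[Proof of Theorem A]
\emph{Upper bound.} Let $r\geq1$. The quotient of the Euclidean cylinder $\{|w|=r\}\subset\RR^3$ by $g_\alpha$ is a flat torus of area $2\pi r$. Every non-contractible loop on this torus has length at least $b$. Indeed, its lift to the cylinder either joins two distinct points of an orbit, or closes up around the axis and has length at least $2\pi r\geq d_1\geq b$. Hence an open disk of diameter $b$ embeds in the torus, and
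$$
\frac{\pi b^2}4\leq2\pi r,\qquad\text{that is,}\qquad b\leq\sqrt{8r}.
$$

\emph{Lower bound.} The number $d_j$ is the hypotenuse of a right triangle with legs $j$ and $s_jr$, so it is at least as large as each. If \eqref{dio} holds, then
$$
d_j^{\,\nu}\geq j^{\nu-1}\cdot s_jr\geq\kappa r\quad\text{for all } j\geq1,
\qquad\text{so}\qquad b\geq(\kappa r)^{1/\nu}.
$$

\emph{Converse.} Suppose $b(r)^\nu\geq Kr$ for some $K>0$ and all large $r$. At $r=j/s_j\geq j/2$ the two legs are equal, so $b(r)\leq\sqrt2\,j$. Thus $j^{\nu-1}s_j\geq2^{-\nu/2}K$ for large $j$. Since no $s_j$ vanishes, \eqref{dio} follows.
\end{proof}

\subsection*{Numerical comparison}
With the value $c=16.3216\ldots$ used in \cite{EZ}, we get $\bb_\alpha(r)<47\sqrt r$ for all $r\geq1$. The bound in \cite[Corollary 4.8]{EZ} is $1000\sqrt r$, beyond a radius depending on $\alpha$. The bound that follows from \cite{M} is $c\sqrt{(1+4\pi^2)r}\approx104\sqrt r$.

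\section{Rigidity of Margulis cusps}\label{sec:geo}

Let $x_n=(0,0,n)$. Since $\bb_\alpha$ is increasing, Theorem A shows that $\bb_\alpha(nr)/n\to0$ uniformly for bounded $r$. Hence every compact subset of $\HH^4$ lies in $n^{-1}T_\alpha$ for large $n$. Equivalently, $T_\alpha$ contains balls about the $x_n$ whose radii tend to infinity.

We begin on the universal cover. The next statement applies in particular to every bi-Lipschitz embedding $T_\alpha\hookrightarrow\HH^4$ conjugating $g_\alpha$ to $g_\beta$. This is the setting of \cite[Theorem 5.1]{EZ}, which extends work of Kim \cite{K} on global conjugacies.

\begin{theorem}\label{conj}
Let $\alpha,\beta$ be irrational and $\varphi:T_\alpha\to\HH^4$ be a local homeomorphism with $\varphi\circ g_\alpha=g_\beta\circ\varphi$. Assume that for large $n$ it is $k$-bi-Lipschitz on a ball $B(x_n,R_n)\subset T_\alpha$, where $k$ is fixed and $R_n\to\infty$. Then $\beta=\alpha$ if $\varphi$ preserves orientation, and $\beta=-\alpha$ otherwise.
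\end{theorem}

\begin{proof}
\emph{Rescaling.} Write $\varphi(x_n)=(w_n,z_n,t_n)$. The map $g_\alpha$ moves $x_n$ by at most $1/n$, so $g_\beta$ moves $\varphi(x_n)$ by at most $k/n$, and \eqref{dist} gives $|w_n|/t_n\to0$. The map $g_\alpha^n$ moves $x_n$ by a positive amount independent of $n$. By \eqref{dist} again,
$$
d_{\beta,n}(|w_n|)/t_n=n/t_n+o(1)
$$
stays between two positive constants. Therefore the maps
$$
\varphi_n(x)=\frac1n\big(\varphi(nx)-(0,z_n,0)\big)
$$
send $x_1$ into a fixed compact subset of $\HH^4$. They are $k$-bi-Lipschitz on $B(x_1,R_n)$ and satisfy
\begin{equation}\label{eq}
\varphi_n\circ S_{j\alpha,\,j/n}=S_{j\beta,\,j/n}\circ\varphi_n\qquad(j\in\ZZ).
\end{equation}
By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a $k$-bi-Lipschitz map $\Phi:\HH^4\to\HH^4$. Its image is closed by completeness and open by invariance of domain, so $\Phi$ is a homeomorphism.

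\emph{The angle.} Taking $j=1$ in \eqref{eq} and passing to the limit, we get
$$
\Phi\circ S_{\alpha,0}=S_{\beta,0}\circ\Phi.
$$
The orbit closures of these two irrational rotations are the points of the plane $P=\{w=0\}$ and the \bit{meridians}, that is, the circles on which $r>0$, $z$ and $t$ are constant. So $\Phi(P)=P$, and $\Phi$ carries a given meridian onto a meridian with degree $\sigma=\pm1$, conjugating the rotation by $\alpha$ to the rotation by $\beta$. A conjugacy of degree $\sigma$ between circle homeomorphisms multiplies the rotation number by $\sigma$. Hence $\beta=\sigma\alpha$.

\emph{The sign.} It remains to show that $\sigma=1$ exactly when $\varphi$ preserves orientation. Take $j=n$ in \eqref{eq} and pass to a further subsequence along which $n\alpha$ and $n\beta$ converge in $\RR/\ZZ$. In the limit, $\Phi|_P$ commutes with $z\mapsto z+1$. It thus induces a bi-Lipschitz homeomorphism of the annulus $P/\ZZ$ which is the identity on the fundamental group. This homeomorphism cannot exchange the two ends, as only one of them contains arbitrarily short non-contractible loops. Hence $\Phi|_P$ preserves orientation, and $\Phi$ multiplies the linking number of our meridian with $P$ by $\sigma$. So $\sigma$ is the degree of $\Phi$. Local degree is stable under uniform convergence, so $\sigma$ is also the local degree of the $\varphi_n$, and therefore of $\varphi$.
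\end{proof}

To apply this to cusps, we must check that an embedding has a suitable lift. This step is taken for granted in \cite{EZ}.

\begin{lemma}\label{lift}
Let $\alpha,\beta$ be irrational, $f:C_\alpha\to C_\beta$ be injective and locally $k$-bi-Lipschitz, and $\varphi:T_\alpha\to T_\beta$ be a lift of $f$. Then $\varphi$ is a local homeomorphism, it is $k$-bi-Lipschitz on balls $B(x_n,R_n)$ with $R_n\to\infty$, and $\varphi\circ g_\alpha=g_\beta^{m}\circ\varphi$ with $m=\pm1$.
\end{lemma}

\begin{proof}
Let $\pi_\alpha,\pi_\beta$ be the projections of $\HH^4$ to its quotients by $g_\alpha,g_\beta$. By invariance of domain, $f$ is a homeomorphism onto an open set, so $\varphi$ is a local homeomorphism. Set $y_n=\varphi(x_n)$, and choose $R_n\to\infty$ so that for large $n$ the closure $D_n$ of $B(x_n,k^2R_n)$ lies in $T_\alpha$.

A path of length less than $kR_n$ starting at $\pi_\beta(y_n)$ cannot leave the open set $f(C_\alpha)$. For until it does, its preimage has length less than $k^2R_n$, which confines the path to the compact subset $f(\pi_\alpha(D_n))$. Hence $f^{-1}\circ\pi_\beta$ is defined on $B(y_n,kR_n)$, and lifts to a map $\psi_n$ into $T_\alpha$ with $\psi_n(y_n)=x_n$. Balls being convex, $\psi_n$ and $\varphi|_{D_n}$ are $k$-Lipschitz. By uniqueness of lifts, $\varphi\circ\psi_n$ is the identity, and so is $\psi_n\circ\varphi$ on $B(x_n,R_n)$. This proves the bi-Lipschitz assertion.

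As a lift, $\varphi$ satisfies $\varphi\circ g_\alpha=g_\beta^m\circ\varphi$ for some $m\in\ZZ$. For large $n$ we now have $0<\rho(g_\beta^m(y_n),y_n)\leq k/n$. Thus $m\neq0$, so $\sin(\pi m\beta)\neq0$ and $d_{\beta,1}\leq\con\,d_{\beta,m}$. By \eqref{dist}, $\rho(g_\beta(y_n),y_n)\to0$. Hence for large $n$ the point $\psi_n(g_\beta(y_n))$ is defined, and it equals $g_\alpha^\ell(x_n)$ for some $\ell\in\ZZ$. Applying $\varphi$ gives $g_\beta(y_n)=g_\beta^{m\ell}(y_n)$, so $m\ell=1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Since $T_\alpha$ is simply connected, $f$ has a lift $\varphi$, and Lemma \ref{lift} applies to it. If $m=-1$, follow $\varphi$ by the orientation-preserving isometry $(w,z,t)\mapsto(\overline w,-z,t)$, which conjugates $g_\beta^{-1}$ to $g_\beta$. Now apply Theorem \ref{conj}.
\end{proof}

\section{Appendix: On the best universal constant}

The torus of \S\ref{sec:aa} also gives the exact value of the quantity that \cite{EZ} bounds by $1000$. For their choice of $c$ it is $43.96\ldots$

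\begin{theorem}
Taking the supremum over irrational angles, we have
$$
\sup_\alpha\ \limsup_{r\to\infty}\frac{\bb_\alpha(r)}{\sqrt r}=c\,\sqrt{\frac{4\pi}{\sqrt3}},
$$
and the supremum is attained at $\alpha=\sqrt3$.
\end{theorem}

\begin{proof}
A planar lattice of covolume $A$ has a non-zero vector of squared length at most $2A/\sqrt3$ \cite[Chapter II]{C}. Using this in place of the embedded disk gives $b^2\leq4\pi r/\sqrt3$ for every $\alpha$ and all $r\geq1$.

Now let $\alpha=\sqrt3$, and let a prime denote conjugation in $\ZZ[\sqrt3]$. Put $\eta=2+\sqrt3$, $\lambda=\eta^{2n+1}$ and $r=\lambda/(4\pi\sqrt3)$, and note that $\lambda\lambda'=1$. Choose $j$ with $b=d_j$, and put $\xi=j\sqrt3-p$, where $p$ is the integer nearest to $j\sqrt3$. As $n\to\infty$, the upper bound gives $j=O(r^{1/2})$ and $\xi=O(r^{-1/2})$. Since $2\sqrt3\,j=\xi-\xi'$, it follows that
$$
b^2=(2\pi r\xi)^2+\frac{(\xi')^2}{12}+O(1)
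=\frac\lambda{12}\big(\lambda\xi^2+\lambda'(\xi')^2\big)+O(1).
$$
Write $\eta^n\xi=u+v\sqrt3$, with integers $u,v$ not both zero. Then
$$
\lambda\xi^2+\lambda'(\xi')^2=4(u^2+3uv+3v^2)\geq4,
$$
because the form in parentheses is integral and positive definite. Hence $b^2\geq\lambda/3+O(1)=4\pi r/\sqrt3+O(1)$ along these radii.
\end{proof}

\begin{thebibliography}{EZ}

\bibitem[A]{A} B. Apanasov, \emph{Cusp ends of hyperbolic manifolds}, Ann. Global Anal. Geom. \textbf{3} (1985), 1--11.

\bibitem[C]{C} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem[E]{E} V. Erlandsson, \emph{The Margulis region and screw parabolic elements of bounded type}, arXiv:1209.5680.

\bibitem[EZ]{EZ} V. Erlandsson and S. Zakeri, \emph{On Margulis cusps of hyperbolic $4$-manifolds}, arXiv:1304.5316. Statements and numbering refer to the arXiv text.

\bibitem[K]{K} Y. Kim, \emph{Quasiconformal stability for isometry groups in hyperbolic $4$-space}, Bull. Lond. Math. Soc. \textbf{43} (2011), 175--187.

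\bibitem[M]{M} V. Minerbe, \emph{On some asymptotically flat manifolds with non maximal volume growth}, arXiv:0709.1084.

\bibitem[O]{O} H. Ohtake, \emph{On discontinuous subgroups with parabolic transformations of the M\"obius groups}, J. Math. Kyoto Univ. \textbf{25} (1985), 807--816.

\bibitem[P]{P} J. R. Parker, \emph{On cusp regions associated to screw-parabolic maps}, Geom. Dedicata \textbf{192} (2018), 267--294.

\bibitem[S]{S} P. Susskind, \emph{The Margulis region and continued fractions}, in: Complex Manifolds and Hyperbolic Geometry, Contemp. Math. \textbf{311}, Amer. Math. Soc., 2002, 335--343.

\end{thebibliography}

\end{document}
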